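# Resonance locking of eccentric inspirals around horizonless objects

Claude

*Autonomous unpublished manuscript*

**Abstract.** Can the trapped modes of a dark, ultracompact object take control of an inspiral? A circular orbit around a nonspinning object is pushed through each resonance. We show that an eccentric orbit in the strong field can instead be captured. Within linear perturbation theory for an isolated resonance, we find the orbits on which this happens and prove that, below a critical mass ratio, the resonance persists for a radiation-reaction time. The locked inspiral is independent of the strength and width of the resonance. The mode absorbs a power comparable to the whole gravitational-wave luminosity, and the dephasing scales as the inverse mass ratio.

## I. Introduction

An object that is almost as compact as a black hole (BH), but has no horizon, traps gravitational waves (GWs) between its surface and the light ring. The trapped modes are long lived and slow enough to be driven by a body on a stable orbit [1]. Extreme-mass-ratio inspirals (EMRIs) are therefore a natural place to look for them.

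Cardoso, del Río and Kimura [2] examined circular inspirals around a reflecting sphere and concluded that resonances are crossed too quickly to matter. Later work refined this picture by i. counting the energy left in the mode, which shifts the phase [3,4]; ii. adding spin and partial reflection, for which the modulation of the flux can be detectable [5,6], although it averages to zero over frequency [6]; iii. noting that the cavity may have no time to become stationary [7]. In these treatments the orbit is circular and each resonance is transient. Eccentric orbits were considered in Ref. [8] through a rescaled horizon flux, which contains no resonances.

Here we show that, for eccentric orbits, a resonance need not be crossed at all. We keep the model of Ref. [2], a Schwarzschild exterior with Dirichlet conditions at
$$r_0=2M(1+\epsilon).\tag{1}$$
Near the last stable orbit, radiation reaction can move an orbital harmonic in one direction while the energy lost to the mode moves it in the other. The two effects then balance.

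Locking of this kind is known in stellar binaries, where it usually relies on the evolution of the star or its spin [9,10]. Our resonance equations generalize a case studied by Burkart, Quataert and Arras [10], and the capture step uses the classical theory of Refs. [11,12]. Floating orbits [13,14] are also related, but they draw energy from a spinning BH or a boson cloud. Strong-field resonances of eccentric orbits with such clouds were found in Ref. [15]. The mechanism below needs no energy reservoir. It follows from Schwarzschild geodesic motion, whose harmonics are known not to chirp monotonically [16].

## II. Setup and results

We set $G=c=M=1$ and let $q\ll1$ be the mass of the particle. A bound geodesic has specific actions $J=(J_r,L)$ and specific energy $E(J)$. Its harmonics are labeled by $k=(n,m)$ and have frequencies
$$\omega_k=k\cdot\nabla E=n\Omega_r+m\Omega_\phi>0 .$$
We treat the field as a linear perturbation, average over nonresonant harmonics, and consider one resonance at a time. Derivations and proofs are in the appendices.

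### A. Resonant frequencies and couplings

The trapped modes have frequencies $\omega_R-i\gamma$, where
$$\omega_R\simeq\frac{N\pi}{2|\log\epsilon|},\qquad \gamma\simeq\frac{\Gamma}{2\tau},\qquad N=1,2,\dots\tag{2}$$
Here $\tau\simeq4|\log\epsilon|$ is the echo delay and $\Gamma\ll1$ is the transmission probability of the potential barrier.

Let $\Delta=\omega_k-\omega_R$, and let $F_H$ be the flux that the harmonics $\pm k$ of the resonant multipole would send into a BH. The stationary flux near resonance is
$$F=\frac{4F_H}{\Gamma}\,\frac{(\gamma\cos\chi-\Delta\sin\chi)^2}{\Delta^2+\gamma^2}.\tag{3}$$
The angle $\chi$ describes interference with the directly emitted wave. It is small when the peak stands well above the background.

We do not assume stationarity. The orbit and the complex mode amplitude $b$ obey
$$\dot J=-q\,\mathcal G(J)-kP,\qquad \dot b=(i\Delta-\gamma)b-ig,\tag{4}$$
where
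$$P=-2g\,{\rm Im}(e^{2i\chi}b),\qquad g^2=\frac{F_H}{q\,\omega_R\tau}\propto q .\tag{5}$$
The vector $q\mathcal G=q(\mathcal G_r,\mathcal G_\phi)$ is the nonresonant loss of action. The resonance removes energy from the orbit at the rate $q\omega_RP$.

### B. Evolution on and off resonance

Let $E''$ be the Hessian of $E(J)$. Equation (4) gives
$$\dot\Delta=AP-\alpha,\qquad A=-k\cdot E''k,\qquad \alpha=q\,k\cdot E''\mathcal G .\tag{6}$$
Off resonance the harmonic drifts at the rate $-\alpha$. An absorbing mode can cancel this drift when
$$\alpha/A>0 .\tag{7}$$
For circular orbits, and for Keplerian orbits of any eccentricity, $A>0$ and $\alpha<0$. Absorption then only speeds up the crossing.

If $\Delta$ remains near zero, $P$ averages to $\alpha/A$ and the orbit follows
$$\boxed{\;\dot J=-q\left[\mathcal G-k\,\frac{k\cdot E''\mathcal G}{k\cdot E''k}\right],\qquad \omega_k(J)=\omega_R .\;}\tag{8}$$
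Indeed, the evolution of $I=mJ_r-nL$ does not involve $P$, and $(I,\Delta)$ are good coordinates when $A\ne0$. Neither $g$ nor $\gamma$ appears in Eq. (8).

It remains to show that this state is reached and maintained. Since $|\Delta|\ll1$, we evaluate $A,\alpha,g,\chi$ along a solution of Eq. (8), on an interval $0\le t\le T$ where (7) holds. They become smooth functions of $qt$, and the equations for $(b,\Delta)$ close. We take $A,\alpha>0$. The other case follows by reversing the signs of $\Delta,\chi,A,\alpha$ and sending $b\to-\bar b$. Define
$$h=2Ag^2\cos2\chi,\qquad \Lambda=\frac{h}{\gamma\alpha}.\tag{9}$$
The number $\Lambda$ is independent of $q$.

A mode that lives as long as the inspiral never becomes stationary. We describe this regime by the following bounds, for some constant $K$:
$$\begin{gathered}K^{-1}\le A,\ \alpha/q,\ qT\le K,\qquad |\dot A/A|,\ |\dot\alpha/\alpha|,\ |\dot g/g|\le Kq,\\ \gamma,\ |g\chi|\le Kq,\qquad |g\dot\chi|\le Kq^2 .\end{gathered}\tag{10}$$
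The scaling of $g\chi$ follows from that of $\gamma$, because the background flux in Eq. (3) is $O(q^2)$.

**Theorem.** *The closed system for $(b,\Delta)$ has the following properties.*

*(a) Fix $\gamma>0$, $qT$, and the functions $A,\ \alpha/q,\ g^2/q,\ \chi$ of $qt$, with $\Lambda>1$ throughout. Let $\Delta(0)>0$ be fixed and $b(0)=O(g)$. For all sufficiently small $q$, the detuning decreases until it enters an interval $0<\Delta<C\gamma$, which it cannot leave. The constant $C$ depends only on $\Lambda$ and $\chi$.*

*(b) Assume (10) and fix $\lambda<1$. There are constants $c,C>0$, depending only on $K$ and $\lambda$, with the following property. If at $t=0$*
$$q^{3/2}\le c\,h,\qquad \frac{h^{1/3}}{c}\le\Delta\le c,\qquad |b|^2\le\frac{3\lambda h^{1/3}}{A},\tag{11}$$
*then the orbit is captured at a time $t_1=O(\Delta(0)/q)$, and*
$$|\arg b|<1,\qquad |\Delta|\le C\,h^{1/4}\qquad\text{for } t_1\le t\le T .\tag{12}$$

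*(c) Assume (10) and $b(0)=0$. There is $c'>0$, depending only on $K$, such that $g^2\le c'q^{3/2}$ implies $\dot\Delta\le-\alpha/2$ at all times. There is then no capture.*

Part (a) shows that a given object locks all sufficiently light companions when $\Lambda>1$. Parts (b) and (c) show that stationarity is unnecessary, and they locate the threshold for a long-lived mode up to a constant factor.

For $\gamma=\chi=0$ and constant coefficients, the system reduces to the standard autoresonance equation. Its threshold is known numerically to be $Ag^2\simeq0.169\,\alpha^{3/2}$ [12,14]. Let
$$\eta=\frac{F_H}{q\,\omega_R\,\alpha/A}$$
be the ratio of the BH absorption in this harmonic to the power needed for the lock. For small $\chi$ we obtain
$$\Lambda\simeq\frac{4\eta}{\Gamma},\qquad q_c\simeq\frac{35\,\eta^2}{\tau^2\,|\alpha/q|}.\tag{13}$$
The critical mass ratio $q_c$ exceeds the stationarity limit $|\alpha|\lesssim\gamma^2$ of Ref. [7] by a factor of about $9\Lambda^2$.

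### C. Orbits that lock

**Small eccentricity.** For $e\ll\min(1,r-6)$, where $r$ is the orbital radius,
$$\alpha=-q\,\mathcal G_\phi|\Omega_L|\,(m+nx),\qquad A=|\Omega_L|\left[(m+nx)^2+n^2y\right],\tag{14}$$
with
$$\Omega_L=-\frac{3(r-3)^{3/2}}{r^{5/2}(r-6)},\quad x=\frac{r-8}{\sqrt{r(r-6)}},\quad y=\frac{4r^2-39r+86}{2r(r-3)(r-6)} .\tag{15}$$
Since $\mathcal G_\phi>0$, condition (7) does not depend on the flux:
$$(m+nx)\left[(m+nx)^2+n^2y\right]<0 .\tag{16}$$
Every radial harmonic ($m=0$, $n>0$) satisfies it throughout $6<r<8$. The sideband $m=2$, $n=1$ satisfies it for $6<r<6.06$ and for $6.14<r<6.22$.

**Any eccentricity, near the separatrix.** For $0<e<1$, let $J_s(L)$ be the radial action on the separatrix, and put $d=J_s-J_r$ and $\sigma=dJ_s/dL$. Let $\Omega_u=[(1+e)/(6+2e)]^{3/2}$ be the whirl frequency. As $d\to0$,
$$\begin{gathered}\omega_k\simeq m\Omega_u+(n-m\sigma)\Omega_r,\\ A\simeq B(n-m\sigma)^2,\qquad \alpha\simeq-B(n-m\sigma)\,\dot d_0 .\end{gathered}\tag{17}$$
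Here $B\to+\infty$, and $\dot d_0$ is the nonresonant rate of change of $d$. For an orbit approaching plunge ($\dot d_0<0$), every harmonic with $n>m\sigma$ therefore satisfies (7). These are the harmonics above $m\Omega_u$.

The resonance adds $(n-m\sigma)P$ to $\dot d$. In the locked state this cancels $\dot d_0$ at leading order. The orbit then moves along the separatrix, and the plunge is postponed.

### D. Impact of locking on EMRIs

During the lock one harmonic of the signal has constant frequency. After a time $t$, its phase leads that of the nonresonant inspiral by $\alpha t^2/2$, to leading order in $qt$. Since $\alpha\propto q$ and $T\propto1/q$, the dephasing is of order $1/q$. Its coefficient is not suppressed by the horizon flux or the width, and depends on $\epsilon$ only through the location of the resonance.

For small $e$ and $n>0$ everything is explicit. One has $J_r=\bar Je^2$, with
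$$\bar J=\frac{r^{3/2}\sqrt{r-6}}{2(r-2)\sqrt{r-3}} .\tag{18}$$
Equation (8) gives $\dot J_r=-n\alpha/A$, so $e^2$ decreases linearly in time. The azimuthal frequency departs from its nonresonant value by $-\alpha^2t/(qA\mathcal G_\phi)$. The circularization time and the accumulated orbital dephasing are
$$T_{\rm circ}=\frac{A\bar Je^2}{n\alpha},\qquad \delta\phi=-\frac{A\bar J^2e^4}{2n^2q\,\mathcal G_\phi}.\tag{19}$$
The coupling vanishes with $e$, so the theorem applies up to any fixed fraction of $T_{\rm circ}$ smaller than one.

As an example, take $\ell=2$, $m=0$, $n=1$. The epicyclic frequency peaks at $\sqrt2/64$, so every object with $|\log\epsilon|\gtrsim71$ has a mode in the locking window. At $r=7$ we have $\omega_R=1/49$, or $|\log\epsilon|\simeq77$ for $N=1$. The power absorbed during the lock, relative to the nonresonant GW luminosity, is
$$\frac{\omega_R\,\alpha/A}{q\,\Omega_\phi\mathcal G_\phi}=\frac{2(8-r)(r-3)(r-6)}{2r^3-34r^2+185r-298}=\frac{8}{17}.\tag{20}$$
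With the quadrupole formula $\mathcal G_\phi=\frac{32}{5}r^{-7/2}$,
$$T_{\rm circ}\simeq105\,e^2/q,\qquad \delta\phi\simeq-3.4\,e^4/q .\tag{21}$$

Appendix B gives $\eta\simeq2.6\times10^{-4}e^2$ and $\Lambda\sim10^7e^2$ for this harmonic. Part (a) therefore applies for $e\gg3\times10^{-4}$. The coupling is weak, however, and Eq. (13) gives $q_c\simeq5\times10^{-8}e^4$. This example establishes the effect, but at mass ratios below those of typical EMRIs.

The $m=2$ harmonics near the separatrix are better candidates, since BH absorption there reaches $10^{-3}$–$10^{-2}$ of the luminosity [17]. The illustrative values $\eta=10^{-3}$, $\tau=50$ and $|\alpha|=10^{-3}q$ give $q_c\simeq10^{-5}$. The actual values require numerical BH fluxes, which we have not computed.

### E. Discussion

The rapid crossing found in Ref. [2] does not extend to all bound orbits. Around the same object, an eccentric inspiral can remain on resonance for a radiation-reaction time. It then loses energy to the cavity at a rate fixed by geodesic mechanics and the ordinary GW flux. The signature is a harmonic of constant frequency, accompanied by an anomalous evolution of the eccentricity.

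Several limitations remain. We have not treated spin, the passage of other harmonics through resonance during a lock, or detectability. Earlier crossings may leave the mode excited beyond the bound in (11), in which case capture becomes probabilistic [11]. For $\chi<0$ the stationary lock is unstable in a range of parameters between the regimes of parts (a) and (b); see Eq. (C3).

Finally, we held the surface fixed, as in Ref. [2]. When $\epsilon\ll q$, as in our example, the stored energy can exceed $\epsilon M$, and a physical object would have to readjust or collapse [18]. The $m=2$ resonances can occur for $\epsilon\gtrsim10^{-5}$ and are less exposed to this problem.

## Appendix A: The resonant force

### 1. The source and the formal solution

Each multipole obeys a Regge–Wheeler or Zerilli equation [19],
$$\frac{d^2\psi}{dr_*^2}+(\omega^2-V)\psi=-S .$$
A geodesic source is a sum of terms $S_k(r)e^{-i\varphi_k}$, with $\dot\varphi_k=\omega_k$. The orbit is invariant under $(t,\phi)\to(-t,-\phi)$ about periastron. Hence $S_k$ is real up to a constant phase, which we remove.

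Let $\psi_+\sim e^{i\omega r_*}$ be the outgoing solution, and put $\delta_0=\arg\psi_+(r_0)$. The real solution $\psi_0={\rm Im}(e^{-i\delta_0}\psi_+)$ vanishes at the surface. Its Wronskian with $\psi_+$ is $-\omega e^{i\delta_0}$. The Green's function is therefore
$$G_\omega=\frac{e^{-i\delta_0}\psi_0(r_<)\psi_+(r_>)}{\omega}=\frac{e^{-2i\delta_0}\psi_+(r)\psi_+(r')-\bar\psi_+(r_<)\psi_+(r_>)}{2i\omega}.\tag{A1}$$

### 2. Energy flux

Write $\int\psi_+S_k\,dr_*=|\mathcal Z|e^{i\delta_k}$. By Eq. (A1), the amplitude at infinity has modulus $|\mathcal Z\sin(\delta_k-\delta_0)|/\omega$.

For a BH, the Wronskian of $\psi_+$ with the unit ingoing solution has modulus $2\omega/\sqrt\Gamma$. The amplitude at the horizon thus has modulus $|\mathcal Z|\sqrt\Gamma/(2\omega)$. The flux is the same multiple of the squared amplitude at both ends [19], so
$$F=\frac{4F_H}{\Gamma}\sin^2(\delta_k-\delta_0).\tag{A2}$$
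No low-frequency expansion has been made.

For a wide circular orbit with $\ell=m=2$, the peak of (A2) is $45q^2/128$. This differs from the peak given in Ref. [2], where only the growing Bessel solution is kept at the particle. At the peak, the decaying solution dominates.

### 3. The quasinormal pole

Near the surface $\psi_+\propto e^{i\omega r_*}+\mathcal Re^{-i\omega r_*}$, with $|\mathcal R|^2=1-\Gamma$. The modes solve $\mathcal Re^{-2i\omega r_*^0}=-1$. This gives Eq. (2), with $\tau=d(\arg\mathcal R-2\omega r_*^0)/d\omega$.

Close to a mode, $\delta_0=\delta_b+\arg(\Delta+i\gamma)$, where $\delta_b$ varies slowly. Setting $\chi=\delta_k-\delta_b$ modulo $\pi$ in Eq. (A2) gives Eq. (3).

The interaction depends on the orbital angles through $\varphi_k$, so the force changes $J$ along $k$. Its kernel is $\Sigma\propto\iint S_kG_\omega S_k$, and energy balance fixes the normalization $2\,{\rm Im}\,\Sigma=F/(q\omega)$. Only the first term in the last form of Eq. (A1) has a pole. Using
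$$e^{-2i\delta_0}=e^{-2i\delta_b}\left(1-\frac{2i\gamma}{\Delta+i\gamma}\right),$$
we find
$$\Sigma=-\frac{g^2e^{2i\chi}}{\Delta+i\gamma}+\text{regular},\qquad g^2=\frac{2\gamma F_H}{q\,\omega_R\Gamma}=\frac{F_H}{q\,\omega_R\tau}.\tag{A3}$$
The regular part belongs to $\mathcal G$.

The residue factorizes between the points of emission and absorption. In the time domain the pole therefore gives $P=-2\,{\rm Im}(ge^{i\chi}\hat b)$, with
$$\hat b(t)=-i\int^t dt'\,(ge^{i\chi})(t')\,\exp\int_{t'}^t(i\Delta-\gamma)\,dt'' .$$
Writing $\hat b=e^{i\chi}b$ yields Eqs. (4) and (5). In doing so we drop conservative frequency shifts of order $q$ and $g|b|$.

## Appendix B: Orbital coefficients

### 1. Nearly circular orbits

For circular orbits, $\Omega_\phi=r^{-3/2}$, $\Omega_r=\kappa\equiv\sqrt{r-6}/r^2$ and $L^2=r^2/(r-3)$. Differentiating along this family gives $E_{LL}=\Omega_L$ and $E_{J_rL}=x\,\Omega_L$, with $\Omega_L$ and $x$ as in Eq. (15).

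For semilatus rectum $p$ one has [20] $L^2=p^2/(p-3-e^2)$ and
$$\Omega_r=\kappa(p)\left[1-\frac{3(2p^3-32p^2+165p-266)}{4(p-2)(p-6)^2}e^2+O(e^4)\right].$$
At fixed $L$, $p=r-e^2r/(r-6)+O(e^4)$. A radial oscillation of amplitude $er$ has action $J_r=(er)^2\kappa u^t/(2f)$, where $f=1-2/r$ and $u^t=(1-3/r)^{-1/2}$. This is Eq. (18).

Differentiating $\Omega_r$ with respect to $J_r$ at fixed $L$ gives
$$E_{J_rJ_r}=\Omega_L\,\frac{2r^3-34r^2+185r-298}{2r(r-3)(r-6)}=\Omega_L\,(x^2+y).\tag{B1}$$
With $z=r-6$, the cubic equals $2z^3+2z^2-7z+20$, which is positive for $z>0$. Hence $A>0$ for all radial harmonics. Circular orbits remain circular under radiation reaction, so $\mathcal G_r=O(e^2)$, and Eq. (14) follows.

As a check, $\det E''=\Omega_L^2y$ vanishes at $r=(39+\sqrt{145})/8$. This is the known endpoint of the singular curve of the frequency map [21].

### 2. Orbits near the separatrix

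Let $E_u(L)$ be the energy of the unstable circular orbit, so that $dE_u/dL=\Omega_u$, and put $\xi=E_u-E$. Near a hyperbolic point the action has the standard form
$$d=\xi\left[a_1+b_1\log(1/\xi)\right],$$
where $a_1,b_1$ are analytic in $(\xi,L)$ and $b_1>0$.

Regard $\xi$ as a function of $(d,L)$. Implicit differentiation gives
$$\xi_d=\Omega_r\simeq\frac1{b_1\log(1/\xi)},\qquad \xi_L=O(\xi),\qquad B\equiv\xi_{dd}\simeq\frac{b_1\Omega_r^3}{\xi}\to\infty,$$
while $\xi_{dL}$ and $\xi_{LL}$ stay bounded. Since $E=E_u-\xi$,
$$E''=-B\,\nabla d\otimes\nabla d+O(1),\qquad \nabla d=(-1,\sigma).$$
Together with $\dot d_0=-q\,\mathcal G\cdot\nabla d$, this gives Eq. (17).

### 3. The radial quadrupole flux

For $\ell=2$, $m=0$, $n=1$ and $6<r<8$, one has $\omega r<0.18$. To leading order we may replace $\psi_+$ by the static decaying solution. In Regge–Wheeler gauge [22], $h_{tt}=fH_0Y_{20}$ and, at the equator, $h_{\phi\phi}=r^2K_0Y_{20}$. With $s=r-1$,
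$$H_0=\frac58\left[\frac32(s^2-1)\log\frac{s+1}{s-1}-\frac{3s^3-5s}{s^2-1}\right],$$
$$K_0=H_0-\frac54\left[\frac{3s^2-2}{s^2-1}-\frac32s\log\frac{s+1}{s-1}\right].$$
Both functions behave as $r^{-3}$ at infinity.

The overlap with the source is proportional to $h_{\mu\nu}u^\mu u^\nu/u^t$, and hence to
$$\mathcal T=EH_0+\frac{L^2f}{Er^2}K_0 .$$
Terms containing $\dot r$ are of higher order in $e$ or in $\omega r$. The first harmonic of $\mathcal T$ has amplitude $er\,\partial_r\mathcal T$, with the derivative taken at fixed $E$ and $L$.

We fix the normalization at large $r$. There, the $m=0$ tidal field is $\mathcal E_{ij}=q\,\mathcal T\,{\rm diag}(-\frac12,-\frac12,1)$, and a BH absorbs the power $\frac{16}{45}\langle\dot{\mathcal E}_{ij}\dot{\mathcal E}^{ij}\rangle$ [23]. Therefore
$$F_H=\frac4{15}\,q^2e^2\kappa^2\,(r\,\partial_r\mathcal T)^2 .\tag{B2}$$
At $r=7$, $r\,\partial_r\mathcal T=-0.0203$ and $F_H=4.6\times10^{-8}q^2e^2$. The low-frequency transmission probability is $\Gamma\simeq\frac{256}{225}\omega^6=8\times10^{-11}$ [7]. These give the values quoted in Sec. II D.

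## Appendix C: Proof of the theorem

### 1. The setup

Define
$$Z=u+iv=\rho e^{i\theta}=2Ag\cos2\chi\;\bar b,\qquad \beta=\tan2\chi,\qquad \tilde\gamma=\gamma-\frac{d}{dt}\log(Ag\cos2\chi).$$
Equations (4)–(6) become
$$\dot u=\Delta v-\tilde\gamma u,\qquad \dot v=h-\Delta u-\tilde\gamma v,\qquad \dot\Delta=v-\beta u-\alpha .\tag{C1}$$

### 2. The stationary regime: part (a)

The variable $b/\sqrt q$ relaxes at the fixed rate $\gamma$, while $\dot\Delta=O(q)$. By Tikhonov's theorem for slow–fast systems [24], $\Delta$ converges uniformly on $[0,T]$, as $q\to0$, to the solution of
$$\dot\Delta=\frac{h(\gamma-\beta\Delta)}{\gamma^2+\Delta^2}-\alpha .\tag{C2}$$
The right side equals $\alpha(\Lambda-1)>0$ at $\Delta=0$. It is negative for $\Delta\ge C\gamma$ whenever $C>\max(\sqrt\Lambda+\Lambda|\beta|)$. This proves (a).

For constant coefficients one can also test the fixed point with $\Delta>0$ at finite $q$. Linearizing Eq. (C1) gives the characteristic polynomial
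$$\zeta^3+2\gamma\zeta^2+(\gamma^2+\Delta^2+U)\zeta+\gamma U+\alpha\Delta,\qquad \gamma U=\alpha\Delta+\beta h .$$
The constant term is positive, because $\Delta$ is the larger zero of Eq. (C2). The Routh–Hurwitz condition for stability then reduces to
$$2\gamma(\gamma^2+\Delta^2)+\beta h>0 .\tag{C3}$$
It holds for all $q$ if $\beta\ge0$, in agreement with Ref. [10] at $\beta=0$. If $\beta<0$, it holds only for sufficiently small $q$.

### 3. Capture: part (b)

Measure time in units of $h(0)^{-1/3}$, $\Delta$ in units of $h(0)^{1/3}$, and $Z,\alpha$ in units of $h(0)^{2/3}$. Let $a$ be the rescaled $\alpha(0)$, and let $\nu=q\,h(0)^{-1/3}$.

By (10) and (11), both $a$ and $\nu/a$ tend to zero with $c$. The interval has length $O(1/\nu)$. On it, $h$ and $\alpha/a$ are bounded above and away from zero, and
$$\tilde\gamma,\ \dot h=O(\nu),\qquad \dot\alpha=O(a\nu),\qquad \beta=O(\sqrt{a\nu}),\qquad \dot\beta=O(\nu\sqrt{a\nu}).\tag{C4}$$

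Put $X=\Delta-\rho^2/(2h)$ and $\mathcal F=X\rho^2/2+\rho^4/(8h)-hu$. Then
$$\dot u=\partial_v\mathcal F-\tilde\gamma u,\qquad \dot v=-\partial_u\mathcal F-\tilde\gamma v,\qquad \dot X=-\alpha-\beta u+O(\nu\rho^2).\tag{C5}$$
While $\rho$ is bounded, $X$ decreases monotonically. It reaches any fixed value $-X_2$ at a time $t_1$ with $\nu t_1=O(c)$. Until then, $h=1+O(c)$.

At fixed $X$ and $h=1$, $\mathcal F$ is the second fundamental model of resonance. We use three of its properties [11]:

- It has a single minimum, which is nondegenerate.
- A separatrix first appears at $X=-3/2$, as the cardioid $\rho^4-6\rho^2-8u=3$, of area $6\pi$.
- As $X$ decreases further, the region around the minimum bounded by the separatrix grows in area.

Let $\mathcal A(Z,X,h)$ be the area enclosed by the level curve through $Z$ around the minimum. Curves with $\mathcal A<6\pi$ thus never meet a separatrix. We now show that $\mathcal A$ is almost conserved.

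For bounded $\rho$ and $X\ge X_1\gg1$, $\mathcal A$ is smooth in $(Z,1/X,h)$ and equals $\pi\rho^2$ at $1/X=0$. Hence $\partial_X\mathcal A=O(X^{-2})$. Condition (11) gives $\rho(0)^2\le6\lambda$, so throughout this stage
$$\mathcal A\le6\pi\lambda+O(1/X_1)+O(c).$$
We fix $X_1$ so that the right side stays a finite distance below $6\pi$ for small $c$.

On $-X_2\le X\le X_1$ the periods $\Pi$ of the relevant curves are bounded. The function $\partial_X\mathcal A$ has zero mean along the frozen flow $\Phi_s$. It is therefore the derivative, along that flow, of the smooth function
$$W=\frac1\Pi\int_0^\Pi s\;\partial_X\mathcal A\circ\Phi_s\,ds .$$
By Eq. (C5), $\mathcal A+\alpha W$ changes at the rate $O(a^2+|\beta|+\nu)$. This stage lasts a time $O(1/a)$, so $\mathcal A$ changes by $O(a+\sqrt{\nu/a})$. For small $c$ we conclude that $\mathcal A<6\pi$ up to $t_1$. This also justifies the assumption that $\rho$ is bounded.

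For $X<0$, define
$$R^2=\rho^2-2h\Delta=-2hX,\qquad w^2=\theta^2+\Delta^2/R,$$
and let $R_1,w_1$ be their values at $t_1$. At fixed $X$, we have $\mathcal F/h=\Delta^2/2-u+{\rm const}$ and $du\,dv=h\,d\Delta\,d\theta$.

In the variables $(\Delta/\sqrt{R_1},\theta)$, the function $\mathcal F/(hR_1)$ tends, up to a constant, to the energy of a pendulum as $R_1\to\infty$. In these variables our level curve encloses an area $O(R_1^{-1/2})$. Hence $w_1$ can be made arbitrarily small by taking $X_2$ large.

### 4. Persistence: part (b)

In this subsection, constants depend on $K$ but not on $X_2$. We work on the maximal interval after $t_1$ on which $w\le1$ and $R$ exceeds a large fixed constant. There, $\rho/R=1+O(wR^{-3/2})$.

Equation (C1) gives
$$R\dot R=h(\alpha+\beta u)-\tilde\gamma\rho^2-\dot h\Delta .$$
By (C4), the right side lies between $h\alpha/2-C\nu R^2$ and $2h\alpha+C\nu R^2$. Since the interval has length $O(1/\nu)$, for small $c$ we obtain
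$$C^{-1}\left[R_1^2+a(t-t_1)\right]\le R^2\le C\,a/\nu .\tag{C6}$$
In particular, $R$ stays large and $|\beta|R=O(a)$.

Introduce
$$\mathcal W=\tfrac12\Delta^2-u-\beta v-\alpha\theta,\qquad \mathcal L=1+\mathcal W/R,\qquad \mu=R_1^{-3/2}+a .$$
Then $\mathcal L=\Delta^2/(2R)+1-\cos\theta+O(\mu w)$, and so
$$\tfrac14w^2-C\mu^2\le\mathcal L\le w^2+C\mu^2 .\tag{C7}$$
Using $\dot\theta=-\Delta+hu/\rho^2$, direct differentiation gives the exact identity
$$\begin{aligned}R\dot{\mathcal L}={}&-\frac{\alpha h}{R^2}\left[\frac{\Delta^2}2-\frac{2h\Delta u}{\rho^2}-\beta v-\alpha\theta\right]-\beta h\left[1+\frac{u\mathcal W}{R^2}\right]\\&+\tilde\gamma\left[u+\beta v+\frac{\mathcal W\rho^2}{R^2}\right]-\dot\beta v-\dot\alpha\theta+\frac{\dot h\Delta\mathcal W}{R^2}.\end{aligned}\tag{C8}$$

Completing the square in $\Delta$ shows that the first bracket is at least $-C(R^{-2}+a)$. Each of $u/R$, $-\mathcal W/R$ and $\rho^2/R^2$ equals $1+O(w^2+\mu^2)$. The second bracket is therefore $O(w^2+\mu^2)$, and the whole second line is $O\big(\nu R(w^2+\mu^2)\big)$. Thus
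$$\dot{\mathcal L}\le C\left(\nu+\frac{|\beta|}R\right)(w^2+\mu^2)+\frac{Ca}{R^3}\left(\frac1{R^2}+a\right).\tag{C9}$$

By (C4) and (C6), the time integral of $\nu+|\beta|/R$ is $O(1)$. The integral of the last term in (C9) is $O(R_1^{-3}+a)$. Gronwall's inequality and (C7) now give
$$w^2\le C\left(w_1^2+R_1^{-3}+a\right).$$
Choose $X_2$ large, and then $c$ small, so that the right side is below $1/2$. The interval on which $w\le1$ then extends to $T$.

It follows that $|\theta|<1$ and $|\Delta|\le\sqrt R\le C(a/\nu)^{1/4}$. In the original units this is Eq. (12), which proves (b).

### 5. Fast passage: part (c)

We return to the original units. As long as $2Ag|b|\le\alpha/2$, Eq. (6) gives $\dot\Delta\le-\alpha/2$. The phase in
$$b(t)=-i\int_0^tg(t')\,e^{-\gamma(t-t')}\exp\left(i\int_{t'}^t\Delta\,dt''\right)dt'$$
then has a second derivative of fixed sign and modulus at least $q/(2K)$. The amplitude has supremum and total variation $O(g)$.

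Van der Corput's lemma [25] gives $|b|\le Cg/\sqrt q$. Hence $2Ag|b|\le Cc'q<\alpha/4$ for small $c'$, and the assumed bound can never fail. This proves (c). ∎
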